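\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Global existence and shock formation for hyperbolic balance laws with non-symmetric relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a nonlinear small-data theory for general hyperbolic relaxation systems of regularity-loss type, the class whose prototypes are the damped Timoshenko and Euler--Maxwell systems. Consider systems on $\R^d$ that have a convex entropy and whose linearization satisfies $\re\lambda(\xi)\le -c|\xi|^{2p}/(1+|\xi|^2)^q$. We prove that all of them have global solutions for data small in $L^m\cap H^s$, with $s$ large, if and only if $2p\le 1+d/m$. The order of the regularity loss plays no role in this criterion. When the criterion fails, we construct a linearly stable system in which arbitrarily small smooth data form shocks. We also find the minimal regularity for strictly hyperbolic one-dimensional systems with the decay structure of the Timoshenko system: the Sobolev threshold is $7/2$. For the Timoshenko beam with a nonlinear shear law and unequal wave speeds, we prove global existence for $s>7/2$ and small-data blow-up for $s<5/2$.
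\end{abstract}

\section{Introduction}

\subsection{The problem}
Consider
\begin{equation}\label{sys}
\pa_tU+\sum_{j=1}^d\pa_jF_j(U)=G(U),\qquad U(0)=U_0,\qquad x\in\R^d,
\end{equation}
where $F_j$ and $G$ are smooth near $0\in\R^N$ and $G(0)=0$. Put $A_j=F_j'$. We call \eqref{sys} \emph{admissible} if the following two conditions hold near $0$.
\begin{itemize}
\item[(R)] \emph{Relaxation.} In suitable linear coordinates $U=(U^1,U^2)\in\R^n\times\R^{N-n}$, $n\ge0$, we have $G=(0,g)$, and all eigenvalues of $\pa_{U^2}g(0)$ have negative real part.
\item[(E)] \emph{Entropy.} There is a smooth function $\eta$ such that $\eta''>0$, each $\eta''A_j$ is symmetric, and $\eta'\cdot G\le0$.
\end{itemize}
We do not assume that $\eta''G'$ is symmetric at equilibria, and we assume no lower bound on the entropy production $-\eta'\cdot G$.

Following Ueda, Duan and Kawashima \cite{UDK1,UDK2}, we say that the system has \emph{type $(p,q)$}, for integers $1\le p\le q$, if every eigenvalue $\lambda$ of $M(\xi)=G'(0)-i\sum_j\xi_jA_j(0)$ satisfies
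\begin{equation}\label{type}
\re\lambda\le-c\,\frac{|\xi|^{2p}}{(1+|\xi|^2)^q},\qquad \xi\in\R^d .
\end{equation}
Every system with $\re\lambda<0$ for all $\xi\ne0$ has some type. Indeed, the minimum of $-\re\lambda$ on $|\xi|=r$ is then a positive continuous semialgebraic function of $r$, so it is bounded below by powers of $r$. One speaks of \emph{regularity loss} when $q>p$ is needed. The question is whether the linear condition \eqref{type} implies global existence for small data.

\subsection{Previous results}
For symmetric relaxation the entropy production is coercive, $\eta'\cdot G\le-c|G|^2$, and the answer is yes. Linear stability is then equivalent to type $(1,1)$ \cite{SK}. Small $H^s$ data give global solutions in every dimension, by Hanouzet--Natalini \cite{HN}, Yong \cite{Y} and Kawashima--Yong \cite{KY}. See \cite{BHN} for decay, \cite{XK} for the critical space $B^{d/2+1}_{2,1}$, and \cite{BZ,MN} for some degenerate cases. Sroczinski \cite{S} recently removed the entropy and symmetry assumptions, under conditions that require uniform dissipation of high frequencies.

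For systems with regularity loss the general theory has, to my knowledge, remained linear \cite{UDK1,UDK2,U,MU,CLSZ}. Nonlinear results have been proved model by model. For the damped Timoshenko system, which has type $(1,2)$ \cite{IHK}, Ide and Kawashima \cite{IK} obtained global existence and decay in $L^1\cap H^6$. Xu, Mori and Kawashima \cite{XMK} lowered the regularity to $B^{3/2}_{2,1}$ and raised the general question of minimal regularity. Both papers assume a linear shear law. For the Euler--Maxwell system see \cite{D,UWK}.

The nonlinear stability problem for general systems of type $(1,2)$ is posed in \cite[\S1]{UDK2}. Crin-Barat, Liverani, Shou and Zuazua \cite[\S2]{CLSZ} suggest that global existence follows whenever the linearization satisfies their Kalman condition, which amounts to $\re\lambda<0$ for $\xi\neq0$. For Sugimoto's model they indicate $L^1\cap H^s$, $s>7/2$, as a suitable class of data.

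\subsection{Results}
We write $\jp t=1+t$ and $\|\cdot\|_r=\|\cdot\|_{L^r}$.

\begin{thm}\label{T1}
Let \eqref{sys} be admissible of type $(p,q)$. Let $1\le m\le2$, and assume
\[
2p\le1+\frac dm,\qquad s>s_*:=\frac d2+1+\Big(1+\frac md\Big)\Big(1+\frac{q-p}{p}\Big(1+\frac dm\Big)\Big).
\]
If $\e=\|U_0\|_{L^m\cap H^s}$ is small enough, then \eqref{sys} has a unique global solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and
\[
\|U\|_2\le C\e\jp t^{-\frac d{2p}(\frac1m-\frac12)},\quad
\|U\|_\infty\le C\e\jp t^{-\frac d{2pm}},\quad
\|\nabla U\|_\infty+\|G(U)\|_\infty\le C\e\jp t^{-\frac1{2p}(1+\frac dm)} .
\]
\end{thm}

These are the decay rates of $e^{-t(-\Delta)^p}$. No compensating matrices and no assumptions on the characteristic fields are needed. Linear constraints such as the Gauss laws are allowed (Remark \ref{constraints}).

We say that $U_0\in C_c^\infty$ \emph{blows up} if \eqref{sys} has no $C^1$ solution on $[0,\infty)\times\R^d$. In all our examples the solution stays bounded and its gradient becomes infinite in finite time.

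\begin{thm}\label{T2}
For all $d,p\ge1$ there is an admissible system, of type $(p,q)$ for every $q\ge p$, with the following property. If $1\le m\le2$ and $2p>1+d/m$, then for every integer $K\ge1$ and every $\e>0$ some $U_0\in C_c^\infty(\R^d)$ with
\[
\sum_{|\alpha|\le K}\|\pa^\alpha U_0\|_{L^m\cap L^\infty}\le\e
\]
blows up.
\end{thm}

\begin{cor}
Fix $d$, $p\le q$ and $m\in[1,2]$. The following are equivalent.
\begin{itemize}
\item[(i)] For every admissible system of type $(p,q)$ on $\R^d$ there is an $s$ such that all data small in $L^m\cap H^s$ give global classical solutions.
\item[(ii)] $2p\le1+d/m$.
\end{itemize}
\end{cor}

Three cases deserve mention.
\begin{itemize}
\item For $p=m=1$, global existence holds in every dimension and for every $q$. This answers the question of \cite{UDK2} for all admissible systems.
\item For $p=1$ and $m=2$, it holds exactly when $d\ge2$. So the classical $H^s$ theorem survives the loss of coercivity in $d\ge2$ (for large $s$), but it fails on the line for every $s$.
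\item For $p=2$ and $m=1$, it holds exactly when $d\ge3$. In particular, an entropy and the Kalman condition together do not imply global existence.
\end{itemize}

We next turn to minimal regularity. A one-dimensional system is \emph{strictly hyperbolic} if $A_1(0)$ has distinct eigenvalues. For the Timoshenko system this is the case of unequal wave speeds.

\begin{thm}\label{T3}
Let $d=1$.
\begin{itemize}
\item[(a)] For every strictly hyperbolic admissible system of type $(1,2)$, the conclusion of Theorem~\ref{T1} holds with $m=1$ and any $s>7/2$.
\item[(b)] There is such a system for which, for every $s<7/2$, some $C_c^\infty$ data arbitrarily small in $L^1\cap H^s$ blow up.
\end{itemize}
\end{thm}

Finally, consider the beam with nonlinear shear and bending laws,
\[
\varphi_{tt}-S(\varphi_x-\psi)_x=0,\qquad \psi_{tt}-\sigma(\psi_x)_x-S(\varphi_x-\psi)+\gamma_0\psi_t=0 .
\]
Here $\gamma_0>0$, the functions $S,\sigma$ are smooth, $S(0)=\sigma(0)=0$, $S'(0)=1$ and $0<\sigma'(0)\ne1$. For $U=(v,u,z,y)=(\varphi_x-\psi,\varphi_t,\psi_x,\psi_t)$ the system reads
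\begin{equation}\label{beam}
v_t-u_x=-y,\quad u_t-S(v)_x=0,\quad z_t-y_x=0,\quad y_t-\sigma(z)_x=S(v)-\gamma_0y .
\end{equation}

\begin{thm}\label{T4}
For $s>7/2$, data small in $L^1\cap H^s$ give global solutions of \eqref{beam}, with $\|U\|_2=O(t^{-1/4})$ and $\|U_x\|_\infty=O(t^{-1})$. If $S''(0)\ne0$, then for every $s<5/2$ some $C_c^\infty$ data arbitrarily small in $L^1\cap H^s$ blow up.
\end{thm}

Since $H^2\subset B^{3/2}_{2,1}$, the theorem of \cite{XMK}, proved for $S(v)=v$, becomes false as soon as $S''(0)\ne0$.

\paragraph{The mechanism.}
A weakly damped short wave travelling on a long wave is compressed by a factor $\exp\int\|\nabla U\|_\infty dt$. For the long wave, $\|\nabla U\|_\infty\approx\e t^{-(1+d/m)/2p}$. If $2p\le1+d/m$, the compression is at most $t^{C\e}$, and additional regularity pays for it. Otherwise the compression can exceed every power of $t$, and no finite regularity is enough.

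The existence proof follows the scheme of combining decay with high-order energy estimates \cite{KP}, and lets the top norm grow slowly as in \cite{HK,IK}. What makes this work in general is that the sign condition in (E) already controls the source term at top order (Lemma \ref{structure}). The blow-up proofs use Riccati equations along characteristics, in the tradition of Lax \cite{L}.

\paragraph{What is not claimed.}
Condition (R) excludes undamped oscillations at $\xi=0$, which occur in the Timoshenko--Cattaneo system without friction. The exponent $s_*$ is not claimed to be optimal. Sharpness in Theorems \ref{T2} and \ref{T3} refers to classes of systems, and particular systems can behave better. The endpoint $s=7/2$ in Theorem \ref{T3} and the range $5/2\le s\le7/2$ in Theorem \ref{T4} remain open.

\section{Preliminaries}

\begin{lem}\label{structure}
For an admissible system we may assume $\eta(0)=0$ and $\eta'(0)=0$. Every $U$ near $0$ lies within $C|G(U)|$ of an equilibrium, and
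\begin{equation}\label{sign}
\eta''(U)G'(U)Z\cdot Z\le C|G(U)|\,|Z|^2,\qquad Z\in\R^N .
\end{equation}
\end{lem}

\begin{proof}
By the implicit function theorem the equilibria $\{G=0\}$ form a graph over $U^1$. The equilibrium $U_e$ with the same first component as $U$ satisfies $|U-U_e|\le C|G(U)|$.

The function $\Phi=\eta'\cdot G=\pa_{U^2}\eta\cdot g\le0$ has a maximum at each equilibrium. Since $\pa_{U^2}g$ is invertible, $\pa_{U^2}\Phi(U_e)=0$ gives $\pa_{U^2}\eta(U_e)=0$. We can therefore normalize $\eta$ by subtracting an affine function of $U^1$, which leaves $\Phi$ unchanged. It also follows that $\Phi''=\eta''G'+(\eta''G')^\top$ at $U_e$. This matrix is non-positive, and \eqref{sign} follows.
\end{proof}

\begin{lem}\label{semigroup}
For an admissible system of type $(p,q)$,
\begin{equation}\label{sg}
|e^{tM(\xi)}|\le C\exp\big(-ct|\xi|^{2p}(1+|\xi|^2)^{-q}\big).
\end{equation}
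Moreover, for each fixed $\Lambda$, all $|\xi|\le\Lambda$ and all $W=(W^1,W^2)\in\mathbb C^N$,
\begin{equation}\label{sglow}
|e^{tM(\xi)}W|\le C\big(|W^1|+|\xi||W|\big)e^{-c|\xi|^{2p}t}+Ce^{-ct}|W| .
\end{equation}
\end{lem}

\begin{proof}
The first part is a triangularization argument going back to Kreiss \cite{Kr}. Use the inner product defined by $\eta''(0)$. By \eqref{sign} at $U=0$, we have $M+M^*\le0$. Choose an orthonormal basis in which $M=(m_{il})$ is upper triangular and the numbers $\alpha_i=-\re m_{ii}$ satisfy $\alpha_1\ge\dots\ge\alpha_N$. The $2\times2$ principal minors of $M+M^*$ give $|m_{il}|\le2\sqrt{\alpha_i\alpha_l}\le2\alpha_i$ for $l>i$. Also
\[
\int_0^t2\alpha_ie^{-\alpha_i(t-\tau)}e^{-\alpha_N\tau/2}\,d\tau\le4e^{-\alpha_Nt/2}.
\]
Solving $\dot W=MW$ from the last component upwards gives $|e^{tM}|\le C_Ne^{-\alpha_Nt/2}$, which is \eqref{sg}.

For $\xi$ away from $0$, \eqref{sglow} follows from \eqref{sg}. For small $\xi$ we argue as in \cite{BHN}. Let $\Pi(\xi)$ be the spectral projector of $M(\xi)$ for its $n$ eigenvalues near $0$. By (R), $\Pi$ is smooth, $|e^{tM}(I-\Pi)|\le Ce^{-ct}$, and $\Pi(0)(0,W^2)=0$. Hence $|\Pi W|\le C(|W^1|+|\xi||W|)$, and we apply \eqref{sg} to $\Pi W$.
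\end{proof}

We use the following standard facts.

\paragraph{Local theory \cite{K,M}.}
For $s>d/2+1$ there is a unique local solution in $C_tH^s\cap C^1_tH^{s-1}$. It continues as long as $\nabla U$ is bounded and $U$ stays in a compact subset of the state space. Speeds of propagation are finite. In particular, a $C^1$ solution with $C_c^\infty$ data is smooth and compactly supported in $x$.

\paragraph{Moser and commutator estimates \cite[Ch.~2]{BCD}.}
Let $f$ be smooth with $f(0)=0$, let $\sigma\ge0$, and let $\|U\|_\infty$ be small. Then $\|f(U)\|_{\dot H^\sigma}\le C\|U\|_{\dot H^\sigma}$. If also $f'(0)=0$, then
\begin{equation}\label{moser}
\|f(U)\|_{\dot H^\sigma}\le C\|U\|_\infty\|U\|_{\dot H^\sigma}.
\end{equation}
For $\phi\in C_c^\infty(\R^d\setminus\{0\})$, $\phi_j=\phi(2^{-j}D)$ and $\sigma>1$,
\[
\Big(\sum_j2^{2j\sigma}\|[\phi_j,f]\nabla h\|_2^2\Big)^{1/2}\le C\big(\|\nabla f\|_\infty\|h\|_{\dot H^\sigma}+\|\nabla h\|_\infty\|f\|_{\dot H^\sigma}\big).
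\]
This is \cite[Lemma 2.100]{BCD}, whose proof applies to any such $\phi$. The homogeneous forms of these estimates follow from the inhomogeneous ones by dilation.

Consequently, if $U$ is a small solution of \eqref{sys}, then $Z=\phi_jU$ satisfies
\begin{equation}\label{block}
\pa_tZ+\sum_lA_l(U)\pa_lZ=G'(U)Z+R_j,\qquad \sum_{j\ge0}2^{2j\sigma}\|R_j\|_2^2\le C\|\nabla U\|_\infty^2\|U\|_{\dot H^\sigma}^2 .
\end{equation}
To handle the source term here, write $\phi=\sum_li\xi_l\phi^l$ with $\phi^l=-i\xi_l\phi/|\xi|^2$. Then
\[
\phi_jG(U)-G'(U)\phi_jU=2^{-j}\sum_l[\phi^l_j,G'(U)]\pa_lU .
\]
We write $Z_j$ for the usual real Littlewood--Paley blocks of $U$.

\paragraph{Two elementary facts.}
For real $f\in C^1_c(\R)$ and either choice of sign,
\begin{equation}\label{onesided}
\|f\|_\infty^3\le3\|f\|_2^2\max(\pm f').
\end{equation}
To see this, integrate $(f^3)'$ over the appropriate half-line ending at an extremum of $f$.

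If $\zeta(t,x)$ is $C^1$ and compactly supported in $x$, then $\max_x\zeta$ is locally Lipschitz in $t$. For almost every $t$ its derivative equals $(\pa_t+c\,\pa_x)\zeta$ at any maximum point, whatever the speed $c$. Differential inequalities for maxima are understood in this sense.

\section{Global existence: proof of Theorem \ref{T1}}\label{S3}

Set
\[
\alpha(l)=\frac1{2p}\Big(l+\frac dm-\frac d2\Big),\qquad a=\alpha\Big(\frac d2\Big),\qquad b=\alpha\Big(\frac d2+1\Big)=a+\frac1{2p}.
\]
The hypothesis $2p\le1+d/m$ says that $b\ge1$. Fix $k\in(d/2+1,s)$, to be chosen close to $d/2+1$, and put $\beta=\alpha(k)>1$. Define
\[
X(t)=\sup_{\tau\le t}\Big(\jp\tau^{\alpha(0)}\|U(\tau)\|_2+\jp\tau^{\beta}\|U(\tau)\|_{\dot H^k}\Big),\qquad \Gamma=\|\nabla U\|_\infty+\|G(U)\|_\infty .
\]
Then $X(0)\le C\e$ and $\|\pa_tU\|_\infty\le C\Gamma$. We work on a time interval where $X\le X_0$, for a small constant $X_0$. Steps 1--3 do not use the assumption $s>s_*$.

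\paragraph{Step 1: pointwise bounds.}
Since $\alpha$ is affine, the Gagliardo--Nirenberg inequality gives
\[
\|U\|_\infty\le CX\jp t^{-a},\qquad\|\nabla U\|_\infty\le CX\jp t^{-b}.
\]
At each fixed $x$ we have $\pa_tg(U)=\pa_{U^2}g(U)\,g(U)+O(|\nabla U|)$. A quadratic Lyapunov function for the stable matrix $\pa_{U^2}g(0)$ therefore gives
\[
\|g(U(t))\|_\infty\le Ce^{-ct}\|U_0\|_\infty+C\int_0^te^{-c(t-\tau)}\|\nabla U\|_\infty\,d\tau .
\]
Hence
\begin{equation}\label{Gamma}
\Gamma\le CX\jp t^{-b}\le CX\jp t^{-1}.
\end{equation}

\paragraph{Step 2: the top norm.}
Let
\[
\mathcal E=\int\eta(U)\,dx+\sum_{j\ge0}2^{2js}\int\eta''(U)Z_j\cdot Z_j\,dx\simeq\|U\|_{H^s}^2 .
\]
The first term is non-increasing by (E). By \eqref{block}, the symmetry of $\eta''A_l$ and \eqref{sign},
\[
\frac d{dt}\int\eta''(U)Z_j\cdot Z_j\,dx\le C\Gamma\|Z_j\|_2^2+C\|R_j\|_2\|Z_j\|_2 .
\]
Integrate in time, sum over $j$, and use Gronwall's inequality with \eqref{Gamma}. This gives
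\begin{equation}\label{top}
\|U(t)\|_{H^s}\le C\e\jp t^{\delta},\qquad\delta=CX_0 .
\end{equation}

\paragraph{Step 3: bounded frequencies.}
We claim that for any fixed $\Lambda$ and for $l\in\{0,k\}$,
\begin{equation}\label{low}
\big\||\xi|^l\hat U(t)\big\|_{L^2(|\xi|\le\Lambda)}\le C(\e+X^2)\jp t^{-\alpha(l)} .
\end{equation}
Write $\pa_t\hat U=M\hat U+\hat{\mathcal N}$, where $\mathcal N=\sum_j\pa_jf_j(U)+(0,f_0(U))$ and $f=(f_0,\dots,f_d)$ vanishes to second order at $0$. By \eqref{sg} and the H\"older and Hausdorff--Young inequalities, the term $e^{tM}\hat U_0$ contributes at most $C\e\jp t^{-\alpha(l)}$. By \eqref{sglow},
\[
|e^{(t-\tau)M}\hat{\mathcal N}|\le C\big(|\xi|e^{-c|\xi|^{2p}(t-\tau)}+e^{-c(t-\tau)}\big)|\widehat{f(U)}| .
\]

On $[0,t/2]$ we use $\|f(U)\|_1\le CX^2\jp\tau^{-2\alpha(0)}$. The contribution to Duhamel's integral is at most
\[
CX^2\jp t^{-\alpha(l)-\omega}\int_0^{t/2}\jp\tau^{-2\alpha(0)}d\tau,\qquad\omega=\frac{1+d-d/m}{2p}>0 .
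\]
Since $\omega+2\alpha(0)=b\ge1$, the last integral is at most $C\jp t^\omega$.

On $[t/2,t]$ we use $\|f(U)\|_{\dot H^l}\le CX^2\jp\tau^{-a-\alpha(l)}$, which follows from \eqref{moser}. The contribution is at most
\[
CX^2\jp t^{-a-\alpha(l)}\int_{t/2}^t\jp{t-\tau}^{-1/(2p)}d\tau\le CX^2\jp t^{1-b-\alpha(l)} .
\]
This proves \eqref{low}.

\paragraph{Step 4: high frequencies.}
Let $\ell=2(q-p)\beta$ and $\vartheta=(\ell+1)/(s-k)$. As $k\downarrow d/2+1$, the number $k+(\ell+1)\beta/a$ tends to $s_*$. We can thus fix $k$ so that $\vartheta\beta<a$, which also gives $\vartheta<1$. We then take $X_0$ so small that $\vartheta\beta+\delta\le a$. Interpolation with \eqref{top} gives
\[
\|U\|_{\dot H^{k+\ell+1}}\le\|U\|_{\dot H^k}^{1-\vartheta}\|U\|_{\dot H^s}^\vartheta\le C(X+\e)\jp t^{a-\beta}.
\]
For $|\xi|\ge1$, \eqref{sg} implies $|e^{tM}|\le C\jp t^{-\beta}|\xi|^\ell$. Using \eqref{moser} and $\beta>1$, we obtain
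\begin{align*}
\big\||\xi|^k\hat U(t)\big\|_{L^2(|\xi|\ge1)}&\le C\e\jp t^{-\beta}+C\int_0^t\jp{t-\tau}^{-\beta}\|U\|_\infty\|U\|_{\dot H^{k+\ell+1}}\,d\tau\\
&\le C\big(\e+X(X+\e)\big)\jp t^{-\beta}.
\end{align*}
This also bounds $\|\hat U\|_{L^2(|\xi|\ge1)}$.

Together with \eqref{low}, we have shown $X\le C(\e+X^2)$ as long as $X\le X_0$. For small $\e$, continuity gives $X\le C\e$ on the whole interval of existence. By Step 1 the solution is global and decays as stated. \qed

\begin{rem}\label{constraints}
Suppose that the solution obeys a linear constraint $\hat U(t,\xi)\in\mathcal X(\xi)$, where $\mathcal X(\xi)$ is an $M(\xi)$-invariant subspace. Then it is enough to assume \eqref{type} for $M(\xi)|_{\mathcal X(\xi)}$. Indeed, $\hat{\mathcal N}=\pa_t\hat U-M\hat U$ lies in $\mathcal X$ and $\Pi$ preserves $\mathcal X$, so Lemma \ref{semigroup} and the proof above apply on $\mathcal X$. This covers the damped Euler--Maxwell system, which has type $(1,2)$ in this sense \cite{UDK1}.
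\end{rem}

\section{Shocks from small smooth data: proof of Theorem \ref{T2}}

We build a linear background with diffusion of order $2p$, and let two copies of it transport a damped oscillator. The coupling has an entropy, although the oscillator does not act back on the background.

\subsection{The background}
The unknown $V$ consists of $u$, of $a^j_k$ for $1\le k\le p$, and of $b^j_k$ for $1\le k\le p-1$, where $1\le j\le d$. With the conventions $b^j_0=u$ and $b^j_p=0$, the equations are
\begin{equation}\label{bg}
\pa_tu+\sum_j\pa_ja_1^j=0,\qquad
\pa_ta^j_k+\pa_jb^j_{k-1}=b^j_k-a^j_k,\qquad
\pa_tb^j_k+\pa_ja^j_{k+1}=-a^j_k .
\end{equation}
We abbreviate them as $\pa_tV=\mathcal LV$. This system is symmetric hyperbolic, and the entropy $|V|^2/2$ is dissipated at the rate $|a|^2=\sum|a^j_k|^2$. The source matrix on the variables $(a,b)$ consists of the blocks $\left(\begin{smallmatrix}-1&1\\-1&0\end{smallmatrix}\right)$ and $(-1)$. So (R) holds.

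\begin{lem}
System \eqref{bg} has type $(p,p)$.
\end{lem}

\begin{proof}
Let $\xi\ne0$, and let $V$ be a unit eigenvector of the symbol with eigenvalue $\lambda$. Then $\re\lambda=-|a|^2$, $|\lambda|\le C(1+|\xi|)$, and
\[
i\xi_jb^j_{k-1}=b^j_k-(1+\lambda)a^j_k\quad(1\le k\le p),\qquad \lambda b^j_k=-i\xi_ja^j_{k+1}-a^j_k\quad(1\le k<p).
\]
Choose $j$ with $|\xi_j|\ge|\xi|/\sqrt d$, and use the first relation downwards from $b^j_p=0$. This gives $|u|\le C(1+|\xi|^{-p})|a|$.

Now take any $j$ and $1\le k<p$. If $|\lambda|\ge1+|\xi_j|$, the second relation gives $|b^j_k|\le|a|$. Otherwise $|1+\lambda|\le3\max(1,|\xi_j|)$. In that case use the first relation downwards from $b^j_p=0$ if $|\xi_j|\ge1$, and upwards from $b^j_0=u$ if $|\xi_j|<1$. Either way $|b^j_k|\le|u|+C|a|$.

Hence $1=|V|\le C(1+|\xi|^{-p})|a|$, which is the claim.
\end{proof}

\subsection{The nonlinear system}
Put $\rho=1+a^1_1$ and $\ell=b^1_1-a^1_1$, so that $\pa_t\rho+\pa_1u=\ell$. Let $\tilde V$ be a second solution of \eqref{bg}, with corresponding quantities $\tilde u,\tilde\rho,\tilde\ell$. Add the two equations
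\begin{equation}\label{passive}
\begin{aligned}
\pa_t(\rho\theta)+\pa_1\big(u\theta+\tfrac12\theta^2\big)&=z+\tfrac12\ell\theta,\\
\pa_t(\tilde\rho z)+\pa_1(\tilde uz)&=-\theta-z+\tfrac12\tilde\ell z .
\end{aligned}
\end{equation}
This gives a system of the form \eqref{sys} for $U=(V,\tilde V,\rho\theta,\tilde\rho z)$, on the state space $\rho,\tilde\rho>0$. A direct computation gives
\begin{equation}\label{ent}
\pa_t\frac{\rho\theta^2+\tilde\rho z^2}2+\pa_1\Big(\frac{u\theta^2}2+\frac{\theta^3}3+\frac{\tilde uz^2}2\Big)=-z^2 .
\end{equation}
Since $(\rho,w)\mapsto w^2/\rho$ is convex, $\eta=\frac12(|V|^2+|\tilde V|^2+\rho\theta^2+\tilde\rho z^2)$ is a strictly convex entropy. It satisfies $\eta'\cdot G=-|a|^2-|\tilde a|^2-z^2$.

The linearization of \eqref{passive} at $0$ is $\theta_t=z$, $z_t=-\theta-z$, whose eigenvalues have real part $-1/2$. So the full system is admissible, with $U^1=(u,\tilde u)$. It has type $(p,p)$, and hence type $(p,q)$ for all $q\ge p$.

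The neighbouring equilibria are linearly stable too. There the linearization of \eqref{passive} acquires the constant transport speeds $u$ and $\tilde u$. Its unit eigenvectors satisfy $\re\lambda=-|z|^2$ and $|\theta|\le C(1+|\xi|)|z|$, which gives type $(p,p+1)$ uniformly.

\subsection{The data}
Fix $\kappa$ with $1+d/m<\kappa<2p$, and $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $|x|\le3$. For large $R$ put
\[
\gamma=R^{-\kappa},\qquad\mu=\gamma^4,\qquad\delta=\mu^K,\qquad T=\gamma^{-1}(\log R)^2 .
\]
The notation $o(\cdot)$ refers to $R\to\infty$. Let
\[
u_0=-\gamma(x_1+R)\chi(x/R),\quad\tilde u_0=-\gamma(x_1-R)\chi(x/R),\quad\theta_0=-\delta x_1\chi(x/\mu),\quad z_0=0 .
\]
Let $V^*$ have components $u=u_0$, $b^j_k=\pa_j^ku_0$ and $a=0$. Let $V(0)$ be the same, except that $a^j_p=-\pa_j^pu_0$. Define $\tilde V(0)$ from $\tilde u_0$ in the same way. Then
\[
\sum_{|\alpha|\le K}\|\pa^\alpha U_0\|_{L^m\cap L^\infty}\le C(\gamma R^{1+d/m}+\mu)\to0 .
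\]

We first show that the background hardly moves before time $T$. The only nonzero components of $\mathcal LV^*$ are the $a^j_p$-components, which equal $-\pa_j^pu_0$. These components are damped. So the Fourier energy identity and Young's inequality give $\pa_t|\hat V-\hat V^*|^2\le C|\xi|^{2p}|\hat u_0|^2$.

Also, $\mathcal LV(0)$ contains only derivatives of $u_0$ of order $p+1$. Since the Fourier semigroup is contractive, $|\pa_t\hat V|\le C|\xi|^{p+1}|\hat u_0|$. Using $\int|\xi|^l|\hat u_0|\,d\xi=C_l\gamma R^{1-l}$, we get
\[
\|\nabla^l(V-V^*)\|_\infty\le C\jp t^{1/2}R^{-p}\,\gamma R^{1-l},\qquad\|\pa_tV\|_\infty\le C\gamma R^{-p}.
\]
Here $\jp T^{1/2}R^{-p}\to0$ because $\kappa<2p$, and $\gamma R\to0$ because $\kappa>1$.

From now on we restrict to the $x_1$-axis and write $x=x_1$. Let $I=[-2R,2R]$. On $[0,T]\times I$ we have
\begin{equation}\label{frozen}
\begin{gathered}
u=-\gamma(x+R)+o(\gamma R),\qquad\tilde u=-\gamma(x-R)+o(\gamma R),\qquad\rho,\tilde\rho=1+o(1),\\
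u_x,\ \ell,\ \tilde\ell=-\gamma+o(\gamma),\qquad\rho_x=o(\gamma).
\end{gathered}
\end{equation}
For $\ell$ we used $\ell=\rho_t+u_x$, and likewise for $\tilde\ell$. All first derivatives of $V$ and $\tilde V$ are $O(1)$.

\subsection{Blow-up}
Suppose that a $C^1$ solution exists on $[0,T]$. On the axis, \eqref{passive} reads
\begin{equation}\label{char}
D\theta=\frac{z-\frac12\ell\theta}\rho,\qquad z_t+\tilde cz_x=-\frac{\theta+z+\frac12\tilde\ell z}{\tilde\rho},
\end{equation}
where $D=\pa_t+c\,\pa_x$, $c=(u+\theta)/\rho$ and $\tilde c=\tilde u/\tilde\rho$. Let $Y(t)=\sup_{\tau\le t}\|(\theta,z)(\tau)\|_{L^\infty(\R)}$. We work on the maximal interval on which $Y\le\gamma^2$.

By \eqref{frozen}, the flux in \eqref{ent} points into $I$ at both endpoints. Hence $(\theta,z)$ vanishes outside $I$. Integrating \eqref{ent} also gives $\|\theta\|_{L^2(\R)}^2\le C\delta^2\mu^3$.

\paragraph{A Riccati inequality.}
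Differentiating the first equation in \eqref{char} gives
\[
D\theta_x=-\frac{\theta_x^2}\rho+B\theta_x+\frac{z_x}\rho+O(Y),\qquad B=-\frac{u_x}\rho+\frac{(u+\theta)\rho_x}{\rho^2}-\frac\ell{2\rho}=\Big(\frac32+o(1)\Big)\gamma .
\]
We remove $z_x$ by using the difference of the two speeds. On $I$ we have $\rho(c-\tilde c)=-(2+o(1))\gamma R$. So $h=1/(\rho(c-\tilde c))$ satisfies $|h|\le\gamma^{-1}$ and $|Dh|\le C\gamma^{-2}$. From $Dz=(c-\tilde c)z_x+O(Y)$ we get
\[
z_x/\rho=D(hz)+O(\gamma^{-2}Y).
\]
Put $\zeta=hz-\theta_x$. Then $D\zeta=\theta_x^2/\rho-B\theta_x+O(\gamma^{-2}Y)$. Since $\theta_x^2\ge\frac34\zeta^2-3(hz)^2$, we obtain
\begin{equation}\label{ricc}
D\zeta\ge\tfrac12\zeta^2+\gamma\zeta-C\gamma^{-2}Y\qquad\text{wherever }\zeta\ge0 .
\end{equation}

\paragraph{The slope controls the amplitude.}
Let $Q(t)=\max_x\zeta$ and $\bar Q(t)=\max_{\tau\le t}Q(\tau)$. Note that $Q(0)\ge\delta$. The second equation in \eqref{char} is damped, so $Y(t)\le C\sup_{\tau\le t}\|\theta(\tau)\|_\infty$. Also $-\theta_x\le Q+Y/\gamma$. By \eqref{onesided},
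\[
Y\le C\mu\delta^{2/3}(\bar Q+Y/\gamma)^{1/3}\le C\mu(\bar Q+Y/\gamma).
\]
As $\mu=\gamma^4$, it follows that $Y\le C\mu\bar Q$.

\paragraph{Conclusion.}
Now \eqref{ricc} gives $Q'\ge\frac12Q^2+\gamma Q-C\gamma^2\bar Q$. As long as $Q\ge\bar Q/2$, this implies
\[
Q'\ge\tfrac12Q^2+\tfrac12\gamma Q .
\]
By continuity, $Q=\bar Q$ and the last inequality holds throughout.

Thus $Q$ reaches $1$ by time $2\gamma^{-1}\log(1/\delta)$, and until then $Y\le C\mu$. After that, $Q$ becomes infinite within two more units of time. During those two units, \eqref{char} and Gronwall's inequality still give $Y\le C\mu$. So the condition $Y\le\gamma^2$ never fails. Since $2\gamma^{-1}\log(1/\delta)+2<T$ for large $R$, we have a contradiction. \qed

\section{The threshold $7/2$: proof of Theorem \ref{T3}}

\subsection{Global existence for $s>7/2$}
We keep the notation and Steps 1--3 of Section \ref{S3}, with $d=m=p=1$ and $A=A_1$. Now $\beta=k/2+1/4$. Since $s>7/2$, we can choose $k>3/2$ and then $X_0$ so that
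\begin{equation}\label{choice}
s-k\ge2\beta+2\delta .
\end{equation}
Step 4 is replaced by an energy estimate that captures the weak damping without losing derivatives.

\begin{lem}\label{damp}
For $X_0$ small and $j_0$ large, there are functionals $e_j\simeq\|Z_j\|_2^2$, $j\ge j_0$, such that
\[
e_j'+c2^{-2j}e_j\le C\Gamma e_j+Cr_je_j^{1/2},\qquad\sum_j2^{2jk}r_j^2\le C\Gamma^2\|U\|_{\dot H^k}^2 .
\]
\end{lem}

\begin{proof}
By strict hyperbolicity, for $(U,\omega)$ near $0$ the matrix $-A(U)+\omega G'(U)$ has simple eigenvalues and left eigenvectors
\[
\mu_i=\sum_{n\ge0}\mu_{in}(U)\omega^n,\qquad T_i=\sum_{n\ge0}T_{in}(U)\omega^n,
\]
with smooth real coefficients. Taking $\omega=1/(i\xi)$, we see that the eigenvalues of $G'(U)-i\xi A(U)$ have real parts
\[
\mu_{i1}(U)-\mu_{i3}(U)\xi^{-2}+O(\xi^{-4}).
\]
At equilibria these are non-positive by \eqref{sign}. So Lemma \ref{structure} gives $\mu_{i1}(U)\le C|G(U)|$. Since the type is $(1,2)$, for each $i$
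\begin{equation}\label{alt}
\text{either}\quad\mu_{i1}(0)<0,\qquad\text{or}\quad\mu_{i1}(0)=0\ \text{ and }\ \mu_{i3}(0)>0 .
\end{equation}

Let $Z=Z_j$ and $Z^{(n)}=\pa_x^{-n}Z$, so that $\|Z^{(n)}\|_2\simeq2^{-jn}\|Z\|_2$. For $0\le n\le3$, the function $2^{jn}Z^{(n)}$ satisfies \eqref{block} with a suitable $\phi$. Let $r_j$ be the sum of the $L^2$ norms of the four remainders. Define
\[
Y_i^{(l)}=\sum_{n=0}^3T_{in}(U)Z^{(n+l)}\quad(-1\le l\le2),\qquad Y_i=Y_i^{(0)},\qquad e_j=\sum_i\|Y_i\|_2^2 .
\]
With errors measured in $L^2$, we have $\pa_xY_i^{(l)}=Y_i^{(l-1)}+O(\Gamma\|Z\|_2)$ for $l\ge0$. The identity $T_i(-A+\omega G')=\mu_iT_i$, used up to order $\omega^3$, gives
\[
\pa_tY_i=\sum_{l=0}^3\mu_{il}(U)Y_i^{(l-1)}+O\big((\Gamma+2^{-3j})\|Z\|_2+r_j\big).
\]
Multiply by $Y_i$ and integrate by parts. The terms $l=0$ and $l=2$ are $O(\Gamma\|Z\|_2^2)$, and we find
\begin{equation}\label{Yi}
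\frac12\frac d{dt}\|Y_i\|_2^2=\int\Big(\mu_{i1}(U)Y_i^2-\mu_{i3}(U)\big(Y_i^{(1)}\big)^2\Big)dx+O\big((\Gamma+2^{-3j})\|Z\|_2^2+r_j\|Z\|_2\big).
\end{equation}

Let $\nu=\|U\|_\infty+2^{-j_0}$. For $l=0,1$ we have $Y_i^{(l)}=\pa_x^{-l}T_{i0}(0)Z+O(\nu2^{-jl}\|Z\|_2)$. The rows $T_{i0}(0)$ form a basis, so $e_j\simeq\|Z\|_2^2$. Moreover
\[
c\|Y_i\|_2^2-C\nu\|Z\|_2^2\le2^{2j}\|Y_i^{(1)}\|_2^2\le C\|Y_i\|_2^2+C\nu\|Z\|_2^2 .
\]
In both cases of \eqref{alt}, the integral in \eqref{Yi} is therefore at most
\[
-c2^{-2j}\|Y_i\|_2^2+C(\Gamma+\nu2^{-2j})\|Z\|_2^2 .
\]
Sum over $i$ and take $\nu$ small.
\end{proof}

Let $E=\sum_{j\ge j_0}2^{2jk}e_j$ and $L=2\beta+1$. The indices $j$ for which the damping rate $c2^{-2j}$ is less than $L/\jp t$ contribute to $E$ at most
\[
C\jp t^{-(s-k)}\|U\|_{H^s}^2\le C\e^2\jp t^{-2\beta},
\]
by \eqref{top} and \eqref{choice}. So Lemma \ref{damp} and \eqref{Gamma} give
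\[
E'+\frac L{\jp t}E\le C(\e^2+X^3)\jp t^{-2\beta-1}.
\]
Multiplying by $\jp t^L$ and integrating, we get $E\le C(\e^2+X^3)\jp t^{-2\beta}$. Together with \eqref{low} for $\Lambda=2^{j_0+2}$, this gives $X\le C(\e+X^{3/2})$. We conclude as in Section \ref{S3}. This proves part (a).

\subsection{Blow-up for $s<7/2$}
Consider
\begin{equation}\label{three}
\theta_t+\theta\theta_x=z,\qquad z_t+y_x=-\theta-z,\qquad y_t+z_x=-y .
\end{equation}
This system is admissible, with $n=0$ and $\eta=|U|^2/2$. Its speeds at $0$ are $0$ and $\pm1$. A unit eigenvector of $M(\xi)$ satisfies $\re\lambda=-|z|^2-|y|^2$ and $|\theta|\le C(1+|\xi|)(|z|+|y|)$. Hence $\re\lambda\le-c/(1+\xi^2)$, and the system has type $(1,2)$.

We may assume $2<s<7/2$. Fix $0<\kappa<7/2-s$ and $\chi\in C_c^\infty(\R)$ with $\min\chi''=-1$. For $\mu\to0$ let
\[
\delta=\mu^{2-\kappa},\qquad\theta_0=\delta\mu\,\chi'(x/\mu),\qquad z_0=y_0=0 .
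\]
Then $\|U_0\|_{L^1\cap H^s}\le C\delta\mu^{3/2-s}\to0$ and $\mu^2=o(\delta)$.

Suppose that a $C^1$ solution exists on $[0,3/\delta]$. We work on the maximal subinterval on which
\begin{equation}\label{boot}
\theta_x\le(1+\max\chi'')\delta .
\end{equation}
The entropy gives $\|U\|_2\le C\delta\mu^{3/2}$. Then \eqref{onesided} gives $\|\theta\|_\infty\le C\delta\mu$.

We next show that $y$ and $z$ are smaller by a further factor $\mu$. The vector $\int U\,dx$ solves a linear ODE with zero data, so it vanishes. The primitive $\mathcal U=\int_{-\infty}^xU$ is therefore compactly supported. It solves the linearization of \eqref{three} with forcing $(-\theta^2/2,0,0)$. Hence
\[
\|\mathcal U\|_2\le C\delta\mu^{5/2}+\int_0^t\|\theta\|_\infty\|\theta\|_2\,d\tau\le C\delta\mu^{5/2},\qquad\|\mathcal U\|_\infty\le C\|\mathcal U\|_2^{1/2}\|U\|_2^{1/2}\le C\delta\mu^2 .
\]
The first component $\Theta$ of $\mathcal U$ then also satisfies $\Theta_t=O(\delta\mu^2)$. Since
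\[
(\pa_t\pm\pa_x+1)(z\pm y\pm\Theta)=\pm(\Theta_t+\Theta),
\]
we obtain $|y|+|z|\le C\delta\mu^2$.

Let $D=\pa_t+\theta\pa_x$. From \eqref{three},
\[
D\theta=z,\qquad D\theta_x=-\theta_x^2+z_x,\qquad Dy+\theta Dz=-(1-\theta^2)z_x-y-\theta(\theta+z).
\]
So the function $\zeta=-\theta_x-(y+\theta z)/(1-\theta^2)$ satisfies
\[
\zeta=-\theta_x+O(\delta\mu^2),\qquad D\zeta=\theta_x^2+O(\delta\mu^2).
\]
Integrating along characteristics gives $\theta_x\le\delta\max\chi''+C\mu^2$. This improves \eqref{boot}, which therefore holds on all of $[0,3/\delta]$.

On a characteristic with $\zeta(0)=\delta$ we have $D\zeta\ge\frac34\zeta^2-o(\delta^2)\ge\frac12\zeta^2$. Thus $\zeta$ becomes infinite by time $2/\delta$, a contradiction. \qed

\section{The Timoshenko beam: proof of Theorem \ref{T4}}

System \eqref{beam} has the entropy $\eta=\frac12(u^2+y^2)+\int_0^vS+\int_0^z\sigma$, with $\eta'\cdot G=-\gamma_0y^2$. Condition (R) holds with $U^2=(v,y)$, because $\pa_{U^2}g(0)$ has characteristic polynomial $\lambda^2+\gamma_0\lambda+1$. The system is strictly hyperbolic, and it has type $(1,2)$ by \cite{IHK}. So Theorem \ref{T3}(a) gives the first assertion.

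Now let $S''(0)\ne0$.

\paragraph{Riccati equations.}
The Riemann invariants and their speeds are
\[
W_{1,2}=u\mp\int_0^v\sqrt{S'},\quad\lambda_{1,2}=\pm\sqrt{S'(v)},\qquad W_{3,4}=y\mp\int_0^z\sqrt{\sigma'},\quad\lambda_{3,4}=\pm\sqrt{\sigma'(z)} .
\]
With $D_i=\pa_t+\lambda_i\pa_x$, we have $D_iW_i=h_i(W)$, where $h_{1,2}=\pm\sqrt{S'(v)}\,y$ and $h_{3,4}=S(v)-\gamma_0y$. In this section $\pa_l$ means $\pa/\pa W_l$. Note that $\pa_1h_1(0)=0$, and that $\pa_ih_i(0)\le0$ for all $i$.

Let $w_i=\pa_xW_i$, and let $i'$ be the index with $\lambda_{i'}=-\lambda_i$. The speed $\lambda_i$ depends only on $W_i-W_{i'}$. Therefore
\[
D_iw_i=-\pa_i\lambda_i\,w_i(w_i-w_{i'})+\sum_l\pa_lh_i\,w_l,\qquad D_iW_l=(\lambda_i-\lambda_l)w_l+h_l .
\]
The second identity gives $D_i|\lambda_i|^{1/2}=-|\lambda_i|^{1/2}\pa_i\lambda_i\,w_{i'}+O(|W|)$. So Lax's integrating factor $|\lambda_i|^{1/2}$ removes the product $w_iw_{i'}$. The same identity lets us remove the linear terms $w_l$, $l\ne i$. Namely, the functions
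\[
\zeta_i=|\lambda_i|^{1/2}w_i-\sum_{l\ne i}\Big(\frac{|\lambda_i|^{1/2}\pa_lh_i}{\lambda_i-\lambda_l}\Big)(0)\,W_l
\]
satisfy
\begin{equation}\label{beamricc}
D_i\zeta_i=\kappa_i(W)\zeta_i^2+\pa_ih_i(0)\zeta_i+O\big(|W|(1+|\zeta|)\big),\qquad\kappa_i=-|\lambda_i|^{-1/2}\pa_i\lambda_i .
\end{equation}
Here $\kappa_1(0)=S''(0)/4\ne0$. We multiply $\zeta_1$ by this constant, after which \eqref{beamricc} holds with $\kappa_1(0)=1$. Let $K\ge2$ bound all $|\kappa_i|$ near $0$, and put $\nu=1/(4K)$.

\paragraph{The data.}
We may assume $2<s<5/2$. Fix $0<\kappa<5/2-s$ and $\chi\in C_c^\infty(\R)$ with $\max\chi'=1$ and $\chi'\ge-\nu/2$. For $\mu\to0$ let $\delta=\mu^{1-\kappa}$, and take
\[
W_1(0)=\frac4{S''(0)}\,\delta\mu\,\chi(x/\mu),\qquad W_2(0)=W_3(0)=W_4(0)=0 .
\]
By the Moser estimate, $\|U_0\|_{L^1\cap H^s}\le C\delta\mu^{3/2-s}\to0$.

\paragraph{Blow-up.}
Suppose that the solution is global. Define
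\[
Q=\max_x\zeta_1,\qquad P=\max_x\max\{-\zeta_1,|\zeta_2|,|\zeta_3|,|\zeta_4|\},\qquad Y=\|W\|_\infty .
\]
Initially $Q=(1+o(1))\delta$ and $P\le(\nu/2+o(1))\delta$. We work on the maximal interval on which
\begin{equation}\label{beamboot}
Q\ge\delta/2,\qquad P\le\nu Q,\qquad Y\le\mu^{1/2}.
\end{equation}
The entropy gives $\|W\|_2\le C\delta\mu^{3/2}$. Also $\|W_x\|_\infty\le C(Q+Y)$. By \eqref{onesided},
\[
Y^3\le C\delta^2\mu^3(Q+Y)\le C\mu^3(Q+Y)^3,
\]
and hence $Y\le C\mu Q$. The error term in \eqref{beamricc} is thus at most $C(\mu/\delta)Q^2=o(1)Q^2$. It follows that
\[
Q'\ge\tfrac12Q^2,\qquad P'\le KP^2+o(1)Q^2\le\big(\tfrac\nu4+o(1)\big)Q^2\le\nu Q' .
\]
So the first two inequalities in \eqref{beamboot} remain strict.

The third remains strict as well. While $Q\le1$ we have $Y\le C\mu$. Once $Q=1$, at most two units of time remain, and during them $D_iW_i=O(|W|)$ keeps $Y\le C\mu$. Thus \eqref{beamboot} never fails, and $Q$ becomes infinite by time $2/Q(0)$. This is a contradiction. \qed

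\end{document}
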